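# Stable Turing patterns on adaptive networks: a matching criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Many systems organize themselves in space while reshaping the network through which their units interact. On such adaptive networks, the Laplacian spectrum tells when a homogeneous equilibrium undergoes a Turing instability. It does not tell whether the system can then settle on a pattern. We answer this question for the model of Dorchain, Jenifer and Carletti, with generic two-species kinetics on any connected network. We assume a small adaptation threshold, and an instability band wide enough to make every subnetwork unstable. If an explicit kinetic coefficient is negative, a stable stationary pattern exists if and only if a maximum matching and a minimum vertex cover of the network have the same size. If the coefficient is positive, one further matching condition gives the exact criterion. When the criterion fails, almost no solution converges. When it holds, a quadratic program on the network determines the amplitudes of all stable patterns. We apply the theory to the Brusselator and exhibit two networks with the same dispersion relation and opposite behaviors.

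## I. Introduction

Spatial order can arise from nothing more than reaction and transport. Turing showed that diffusion may destabilize an equilibrium that is stable in a well-stirred medium [1], and Gierer and Meinhardt traced this effect to a slow activator and a fast inhibitor [2]. The mechanism carries over to discrete supports [3,4], where the instability is decided by evaluating a dispersion relation on the Laplacian eigenvalues. Its many extensions are reviewed in [5].

In an adaptive network the links respond to the nodes, so that a growing pattern alters the support that made it grow [6,7]. Dorchain, Jenifer and Carletti [8] brought Turing theory to this setting. Their links weaken when the local pattern amplitude exceeds a threshold $A^*$ and recover otherwise. They proved that the homogeneous state is linearly unstable under the same spectral conditions as on a static network, and they observed stationary, oscillating and bursty solutions numerically. Jenifer and Carletti [9] then studied the bursty regime on a complete network, again numerically. Feedback of this kind is known to tune systems to a bifurcation [10], including a Turing bifurcation [11]. There are also necessary conditions [12] and sufficient conditions [13] for the stability of a given steady state of an adaptive network. To our knowledge, no earlier work determines which adaptive networks can sustain a Turing pattern.

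We give a necessary and sufficient condition for this, for small $A^*$ and a wide instability band. In this regime the criterion of [8] declares every network unstable. We show that networks nevertheless fall into two classes: some carry a nonlinearly stable pattern, while on the others every stationary state is unstable. The classes are separated by matchings, and the Laplacian spectrum cannot tell them apart.

Several of our tools are classical. We use basic matching theory [14] and the exchange of stability at a simple eigenvalue [15]. Our splitting of the network into blocks is a form of the density, or bottleneck, decomposition [16,17]. One of the stabilizing mechanisms is akin to amplitude death of detuned oscillators [18].

Section II presents the model, the criterion and its proof, with the longer computations deferred to the appendices. Section III treats the Brusselator, and Section IV concludes.

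## II. The model

Let $G$ be a connected, simple, undirected network with $n\ge2$ nodes. Its links carry weights $w_{ij}=w_{ji}\ge0$, and $s_i=\sum_jw_{ij}$ is the strength of node $i$. The Laplacian and the signless Laplacian are
$$L_{ij}=\delta_{ij}s_i-w_{ij},\qquad Q_{ij}=\delta_{ij}s_i+w_{ij}.$$
Our $L$ has the opposite sign to that of [8]. On a bipartite network with sides $U,V$ we put $\chi_i=1$ on $U$ and $\chi_i=-1$ on $V$. Then $Q_{ij}=\chi_iL_{ij}\chi_j$, so the two matrices have the same spectrum.

Let $\xi_i=(u_i-u^*,v_i-v^*)^\top$ be the deviation of the two densities from equilibrium, and let $D=\mathrm{diag}(D_u,D_v)$ with $D_u,D_v>0$. The nodes obey
$$\dot\xi_i=F(\xi_i)-D\sum_jL_{ij}\xi_j,\tag{1}$$
where $F$ is smooth and
$$F(\xi)=J\xi+F_2(\xi,\xi)+F_3(\xi,\xi,\xi)+O(|\xi|^4)$$
with symmetric multilinear $F_2,F_3$. We assume that $0$ is the only zero of $F$, that $J$ is stable, and that the Turing conditions hold:
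$$\det(J-\lambda D)=D_uD_v(\lambda_--\lambda)(\lambda_+-\lambda),\qquad0<\lambda_-<\lambda_+ .\tag{2}$$
Thus $J-\lambda D$ is stable for $0\le\lambda<\lambda_-$ and has a positive eigenvalue for $\lambda_-<\lambda<\lambda_+$.

### A. Adaptive mechanisms

The weights lie in $[0,w^*]$ and follow the rule of [8],
$$\dot w_{ij}=(A^*-A_{ij})\,k(w_{ij}),\qquad A_{ij}=\tfrac14\big(|\xi_i|^2+|\xi_j|^2\big).\tag{3}$$
The response $k$ is smooth, with $k(0)=k(w^*)=0$ and $k'(w^*)<0$. We require that, on $[0,w^*]$,
$$\frac{k(w)}w\ \text{ is strictly decreasing and at least }\ k'(0)\Big(1-\frac w{w^*}\Big)^4.\tag{4}$$
Both responses of [8] qualify, namely $w(w^*-w)$ and $w(w^*-w)(w_2^*-w)$ with $w_2^*>w^*$.

Let $\Lambda$ be the largest Laplacian eigenvalue of $G$ with unit weights. Our assumption on the band is
$$\lambda_-<2w^*,\qquad w^*\Lambda<\lambda_+ .\tag{5}$$
It says that the top mode of every subnetwork with at least one link is unstable at full weight. For given activator–inhibitor kinetics, $G$ and $w^*$, it holds once $D_u$ is small and $D_v$ is large enough.

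### B. Stable patterns for adaptive systems

Let $e$ be a unit null vector of $J-\lambda_-D$, let $e^\perp$ be its rotation by $\pi/2$, and let $\ell$ be the left null vector with $\ell\cdot e=1$. From (2) we obtain
$$\begin{gathered}(J-\lambda D)(ze+te^\perp)=(\lambda_--\lambda)z\,De+t\,(J-\lambda D)e^\perp,\\ \det\big[De,\,(J-\lambda D)e^\perp\big]=D_uD_v(\lambda_+-\lambda).\end{gathered}\tag{6}$$
Put $\tau=\mathrm{tr}(J-\lambda_-D)<0$ and $\nu=-\ell\cdot De$. The latter is the slope of the dispersion relation at $\lambda_-$, hence positive. Define
$$\begin{gathered}\beta=\ell\cdot F_2(e,e),\qquad\eta=e\cdot J^{-1}F_2(e,e),\qquad\zeta=\frac{\nu+e\cdot De}{|\tau|}>0,\\ \gamma=\ell\cdot\big[F_3(e,e,e)-2F_2\big(e,J^{-1}F_2(e,e)\big)\big],\qquad\Gamma=\gamma+\zeta\,k(\lambda_-/2).\end{gathered}\tag{7}$$
Here $\gamma$ is the Landau coefficient of a single static link, and $\Gamma$ includes the correction due to adaptation. We assume the generic condition $\beta\eta\Gamma\ne0$.

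We turn to the network. A *matching* is a set of disjoint links, and it is *perfect* if it touches every node. A *vertex cover* is a set of nodes touching every link. The network is *König–Egerváry* if some matching and some vertex cover have the same size. Equivalently, the nodes split into a set $I$ with no internal links and a set $C$ that can be matched into $I$. All bipartite networks have this property, and it can be tested in polynomial time [14,19].

We use two classical theorems [14]. By Hall's theorem, $C$ can be matched into $I$ if and only if every $S\subset C$ has at least $|S|$ neighbors in $I$. By Birkhoff's theorem, if a weighted bipartite network has constant positive strength, every link of positive weight lies in a perfect matching.

Let $\theta\in\mathbb R^n$ be the unique solution of
$$\text{minimize }\tfrac12\textstyle\sum_i\theta_i^2\quad\text{subject to }\theta_i+\theta_j\ge1\text{ on every link}.\tag{8}$$
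A feasible $\theta$ is the solution if and only if there are multipliers $\pi_{ij}\ge0$ on the links with
$$\theta_i=\textstyle\sum_j\pi_{ij},\qquad\pi_{ij}(\theta_i+\theta_j-1)=0.\tag{9}$$
The *core* is the subnetwork induced by the nodes with $\theta_i=1/2$. We shall see that the core of a König–Egerváry network has a perfect matching. Keep only the links lying in some perfect matching of the core, and call the resulting connected components *elementary*.

We say that $G$ is **admissible** if it is König–Egerváry and, when $\Gamma>0$, no elementary component of its core is a single link or a cycle.

A *stable pattern* is a heterogeneous, Lyapunov stable stationary state such that every nearby solution converges to a stationary state with the same densities and strengths. Individual weights need not be recovered, because (3) can have first integrals. A state is *linearly unstable* if its Jacobian has an eigenvalue with positive real part.

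**Theorem.** *Under the above assumptions there is $A_0>0$, depending on $G,F,D,k$, such that the following holds for $0<A^*<A_0$.*

*(a) If $G$ is admissible, system (1), (3) has a stable pattern.*

*(b) If $G$ is not admissible, every stationary state is linearly unstable. The initial conditions whose solutions converge form a set of Lebesgue measure zero.*

*(c) In every stationary state that is not linearly unstable, the links of positive weight form a bipartite network. Uniformly over such states, as $A^*\to0$,*
$$s_i\to\lambda_-\theta_i,\qquad\frac{|\xi_i|^2}{A^*}\to\frac{4\theta_i^2}{\theta_i^2+(1-\theta_i)^2}.\tag{10}$$

### C. Necessity of the matching condition

Take a sequence $A^*\to0$ with stationary states that are not linearly unstable. Put $\epsilon=2\sqrt{A^*}$, and call a link *active* if its weight is positive. Passing to subsequences, we may assume that all discrete data are fixed and all bounded quantities converge. In particular $w\to w^\infty$.

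*No link is saturated.* If $w_{ij}\in\{0,w^*\}$, the corresponding row of the Jacobian has only the diagonal entry $(A^*-A_{ij})k'(w_{ij})$. Hence $A_{ij}\ge A^*$ if $w_{ij}=0$, and $A_{ij}\le A^*$ if $w_{ij}=w^*$. For intermediate weights, $A_{ij}=A^*$. A node without active links has $F(\xi_i)=0$, so $\xi_i=0$. Therefore $|\xi_i|\le\epsilon$ for all $i$.

The Jacobian then converges to the direct sum of a zero matrix and the matrices $J-\lambda D$, where $\lambda$ runs over the spectrum of $L(w^\infty)$. No such $\lambda$ can lie in $(\lambda_-,\lambda_+)$, and all are at most $w^*\Lambda<\lambda_+$. Thus
$$2w^\infty_{ij}\le\lambda_{\max}\big(L(w^\infty)\big)\le\lambda_-<2w^*.$$
It follows that eventually
$$|\xi_i|^2+|\xi_j|^2\ge\epsilon^2\ \text{ on all links, with equality on active links}.\tag{11}$$

*No node has $|\xi_i|^2=\epsilon^2/2$.* Write $\xi_i=\epsilon(z_ie+t_ie^\perp)$. Expanding the stationary equations in an orthonormal eigenbasis of $L$ and using (6) gives
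$$t=O(\epsilon),\qquad(L-\lambda_-)z=O(\epsilon).\tag{12}$$
Suppose that one node has $|\xi_i|^2=\epsilon^2/2$. By (11), so does every node of its active component $H$, and there $z_i=\pm2^{-1/2}+O(\epsilon^2)$. Diffusion cancels in the sum of (1) over $H$, so $\sum_HF(\xi_i)=0$. Applying $e^\top J^{-1}$ gives
$$\textstyle\sum_Hz_i=-\tfrac12|H|\,\eta\,\epsilon+O(\epsilon^2).$$
The left side is within $O(\epsilon^2)$ of $2^{-1/2}\mathbb Z$. This is impossible, because $\eta\neq0$.

Let $C$ be the set of nodes with $|\xi_i|^2>\epsilon^2/2$, and let $I$ be its complement. By (11), $I$ has no internal links, and every active link joins $C$ to $I$.

*The limit solves (8).* From now on in this step, $z,L,Q,s$ denote limits. Put $y_i=|z_i|\le1$. Then $y_i^2+y_j^2\ge1$ on every link, with equality where $w_{ij}^\infty>0$. By (12),
$$y^\top Qy\ge z^\top Lz=\lambda_-|y|^2.\tag{13}$$
The active network is bipartite, so $\lambda_{\max}(Q)\le\lambda_-$. Hence (13) is an equality and
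$$\textstyle\sum_jw^\infty_{ij}(y_i+y_j)=\lambda_-y_i.\tag{14}$$

No $y_i$ vanishes. Otherwise a neighbor $j$ has $y_j=1$, so by (14) it has a link $jm$ of positive limit weight. Then $y_m=0$, which contradicts (14) at $m$.

Equation (14) now reads $s_i=\lambda_-\theta_i$, where
$$\theta_i=\frac{y_i}{y_i+\sqrt{1-y_i^2}}.$$
This increasing change of variable turns $y_i^2+y_j^2\ge1$ into $\theta_i+\theta_j\ge1$ and preserves equality. So (9) holds with $\pi=w^\infty/\lambda_-$, and $\theta$ is the solution of (8). The limit does not depend on the subsequence, which proves (c).

Finally, $\theta\ge1/2$ on $C$ and $\theta\le1/2$ on $I$. If $S\subset C$ has neighbor set $N(S)$ in $I$, then (9) gives
$$\tfrac12|S|\le\sum_{i\in S}\theta_i\le\sum_{j\in N(S)}\theta_j\le\tfrac12|N(S)|.$$
By Hall's theorem, $G$ is König–Egerváry. Appendix D excludes single links and cycles when $\Gamma>0$, so $G$ is admissible. This proves the first assertion of (b).

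The second assertion follows from a known consequence of the center-stable manifold theorem [20]. For a smooth flow, the points converging to linearly unstable equilibria form a null set, even if the equilibria are not isolated.

### D. Construction of stable patterns

Let $G$ be König–Egerváry, with $C$ and $I$ as in the definition.

*Blocks.* Solve (8) using only the links between $C$ and $I$. The multipliers form a convex set, so we can choose $\pi$ with the largest possible support.

No $\theta_i$ vanishes. Otherwise a neighbor $j$ has $\theta_j\ge1$, so $\pi_{jm}>0$ for some $m$, and $0<\theta_m=1-\theta_j\le0$. Hence every node meets the support, and $0<\theta_i<1$.

Let $S$ be the subset of $C$ on which $\theta|_C$ takes its minimum $p_0$. Each $j\in N(S)$ has $\theta_j\ge1-p_0$, so all its links in the support end in $S$. Thus $(1-p_0)|N(S)|\le p_0|S|$, and Hall's condition gives $p_0\ge1/2$. The constraints inside $C$ therefore hold as well, and $\theta$ solves (8) on $G$.

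Call the connected components of the support *blocks*. A block $H$ has sides $U\subset C$ and $V\subset I$. On these sides $\theta$ takes values $p\ge1/2$ and $q=1-p$, with $p|U|=q|V|$.

The blocks with $p=1/2$ are exactly the elementary components of the core. Indeed, by Birkhoff's theorem each of their links lies in a perfect matching of the core. Conversely, the core has equally many nodes in $C$ and in $I$, so its perfect matchings use only links between $C$ and $I$. Weight $1/2$ on such a matching is a valid choice of $\pi$ on the core, so the matching lies in the maximal support.

*The stationary state.* On each block we set $\xi_i=\xi_+$ on $U$, $\xi_i=\xi_-$ on $V$, and $w=\lambda\pi$. All other weights are zero. With $d=\xi_+-\xi_-$, this state is stationary if
$$F(\xi_+)=p\lambda Dd,\qquad F(\xi_-)=-q\lambda Dd,\qquad|\xi_+|^2+|\xi_-|^2=4A^*.\tag{15}$$
Appendix A gives one small solution for each sign of $a=e\cdot d$. It is smooth in $p$ and satisfies
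$$\begin{gathered}\xi_+=pae+O(a^2),\qquad\xi_-=-qae+O(a^2),\qquad\lambda=\lambda_-+O(a),\\ |\xi_+|^2=4A^*\Big[\frac{p^2}{p^2+q^2}+O(a)\Big],\qquad\partial_p|\xi_+|^2>0.\end{gathered}\tag{16}$$
We choose $\beta a<0$ if $p>1/2$, and $\eta a<0$ if $p=1/2$. In both cases $|\xi_+|^2>2A^*$. Since $\pi_{ij}\le q\le1/2$, the weights are below $w^*$ by (5).

Links inside $C$, and links with $\theta_i+\theta_j>1$, now have $A_{ij}>A^*$. We call them *slack*. The remaining links of weight zero have $A_{ij}=A^*$, and we call them *marginal*.

*Stability of a block.* Let $\vartheta$ be a primitive of $1/k$ on $(0,w^*)$. By (3), the rate of change of $\vartheta(w_{ij})$ is a sum of two node terms. The weights of a block therefore stay on an invariant *leaf*
$$\{w:\ \vartheta(w_{ij})=\vartheta(w_{ij}(0))+\phi_i+\phi_j,\ \ \phi\in\mathbb R^H\}.$$
For the parabola-like response, this is a matrix scaling [21] of the odds $w/(w^*-w)$.

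Let $K$ be the signless Laplacian of the block with weights $k(w_{ij})$. Along a leaf, $\delta s=K\delta\phi$, and $\ker K=\mathbb R\chi$. So the strength deviations, which range over $\chi^\perp$, are local coordinates on the leaf.

Appendix B proves that, for fixed $\pi$ and small $A^*$, the linearization of a block on its leaf has only eigenvalues with negative real part in two cases. The first is $p>1/2$. The second is $p=1/2$ together with
$$\Gamma_\pi:=\gamma+\zeta\bar\kappa-\frac{\kappa^\top L^+\kappa}{|H|\,\bar\kappa}<0.\tag{17}$$
Here $\kappa_i=\sum_jk(\lambda_-\pi_{ij})$, $\bar\kappa$ is its mean over $H$, and $L^+$ is the pseudoinverse of $L(\lambda_-\pi)$ on $H$.

*Choice of the weights.* Assume that $G$ is admissible. On a block with $p=1/2$ we may replace $\pi$ by $(1-t)\pi^0+t\pi$, where $0<t<1$ and $\pi^0\ge0$ is any weighting of the block with all strengths $1/2$. The support does not change. Fix a perfect matching $M$ of the block.

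If $\Gamma<0$, take $\pi^0=1/2$ on $M$. Then $\bar\kappa\to k(\lambda_-/2)$ as $t\to0$, so (17) holds for small $t$.

If $\Gamma>0$, the block is not a single link. It therefore has a second perfect matching, and hence an $M$-alternating cycle $T$. We may assume that $T$ misses a node. Otherwise $T$ has a chord, because the block is not a cycle. The chord cuts $T$ into two odd paths, and one of them closes with the chord into a shorter alternating cycle.

Take $\pi^0=1/4$ on $T$ and $\pi^0=1/2$ on the rest of $M$. As $t\to0$, $\kappa_i$ tends to $2k(\lambda_-/4)$ on $T$ and to $k(\lambda_-/2)$ elsewhere. These values differ, by (4). Let $x$ be the indicator of the nodes of $T$ minus its mean. Then $x^\top Lx=O(t)$, and Cauchy–Schwarz gives
$$\kappa^\top L^+\kappa\ge\frac{(\kappa\cdot x)^2}{x^\top Lx}\to\infty.$$
Again (17) holds for small $t$. The two parts of the block have different natural frequencies, and their coupling damps the oscillation, as in amplitude death [18].

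Fix such weights on every block, and then take $A^*$ small. All blocks are linearly stable on their leaves. Appendix C shows that the marginal links also decay and that the whole state is a stable pattern. This proves (a).

## III. Results for the Brusselator

The reaction terms of the Brusselator are $1-(b+1)u+cu^2v$ and $bu-cu^2v$, and their only common zero is $(1,b/c)$. The nonlinear part of $F$ at $\xi=(x,y)^\top$ is $(bx^2+2cxy+cx^2y)(1,-1)^\top$.

Put $h=b-1-\lambda_-D_u$ and $N=\sqrt{c^2+h^2}$. Equation (2) and $\tau<0$ give $0<h<b$ and $bc>h^2$. We have
$$e=\frac{(c,-h)^\top}N,\qquad\ell=\frac{N\,(b,h)^\top}{bc-h^2},\qquad J^{-1}(1,-1)^\top=(0,1/c)^\top,$$
and therefore
$$\beta=\frac{c^2(b-2h)(b-h)}{N(bc-h^2)},\qquad\eta=-\frac{ch(b-2h)}{N^3},\qquad\gamma=\frac{c^3(3h-2b)(b-h)}{N^2(bc-h^2)}.$$
So $\beta\eta\ne0$ exactly when $b\ne2h$. Both signs of $\Gamma$ occur:

- Take $b=c=3$, $D_u=1/4$, $D_v=5/2$ and $k=w(1/2-w)$. Then $\lambda_-=4/5$, $\lambda_+=6$, $\gamma=-75/272$, $\zeta<0.6$ and $k(\lambda_-/2)=1/25$. Thus $\Gamma<0$, and the theorem covers all networks with $\Lambda<12$.
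- Take the ring parameters of [8], $b=4$, $c=6.5$, $D_u=0.07$, $D_v=1.7$, with $k=w(1-w)$. Then $\lambda_-\approx1.45$, $\lambda_+\approx37.6$ and $h\approx2.90$. Thus $\Gamma>\gamma>0$, and the theorem covers all networks with $\Lambda\le37$.

For some standard families, stable patterns exist as follows.

| Network | $\Gamma<0$ | $\Gamma>0$ |
|---|---|---|
| Complete, $n\ge3$ | never | never |
| Ring | iff $n$ is even | never |
| Regular of degree $\ge3$ | iff bipartite | iff bipartite |
| Path | always | iff $n$ is odd |
| Tree | always | iff the core is empty |

To check the table, note that a regular network has $\theta\equiv1/2$. Counting the links that leave $I$ shows that it is König–Egerváry only if it is bipartite, and it is then a single elementary component. A forest has at most one perfect matching, so its elementary components are single links. An even path has $\theta\equiv1/2$, while an odd path has $\theta_i=(n\pm1)/(2n)$.

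No criterion based on the Laplacian spectrum can replace ours. Consider the two networks on six nodes with links
$$G_1:\ 12,\,16,\,26,\,34,\,35,\,45,\,46,\,56,\qquad G_2:\ 15,\,24,\,25,\,26,\,34,\,35,\,36,\,46.$$
They are the complements of a classical cospectral pair (see [22]), and both have Laplacian spectrum $\{0,\,3-\sqrt5,\,3,\,3,\,4,\,3+\sqrt5\}$. The network $G_1$ contains two disjoint triangles, so every vertex cover has at least four nodes and $G_1$ is not König–Egerváry. The network $G_2$ has the cover $\{4,5,6\}$ and the matching $15,24,36$. With the first parameter set and small $A^*$, $G_2$ carries a stable pattern, whereas almost no solution on $G_1$ converges.

Finally, the proof of (a) does not use the upper bound in (5). Take a star with at least two leaves, and $w^*$ so large that all nonzero Laplacian eigenvalues exceed $\lambda_+$. Its dispersion relation is negative on the whole spectrum, yet it has a stable pattern. Linear instability of the homogeneous state is thus neither sufficient nor necessary for a stable pattern.

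## IV. Conclusions

We have passed from a condition for the onset of Turing instability on adaptive networks to an exact condition for the existence of stable patterns. A stable pattern requires the network to sit near the edge of the instability band. Its high-amplitude nodes form a minimum vertex cover, its surviving links form a bipartite network, and its strengths solve a quadratic program in the limit of small $A^*$. Where no stable arrangement of this kind is available, almost no solution comes to rest.

The theorem has definite limits. It concerns small $A^*$, and the attraction in (a) is local. It does not describe the motion on inadmissible networks. It excludes odd kinetics, such as the FitzHugh–Nagumo model of [8], and weights above $w^*$. When (5) fails, as in the complete-network simulations of [8,9], links may saturate and the classification remains open.

## Appendix A: Two-valued stationary states

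Put $m=q\xi_++p\xi_-$, so that $\xi_+=m+pd$ and $\xi_-=m-qd$. With frozen weights, two-valued solutions on a block obey
$$\dot m=qF(\xi_+)+pF(\xi_-),\qquad\dot d=F(\xi_+)-F(\xi_-)-\lambda Dd.\tag{A1}$$
At equilibrium the first equation gives $m=-pq\,J^{-1}F_2(d,d)+O(|d|^3)$. The second becomes
$$(J-\lambda D)d+(p-q)F_2(d,d)+2F_2(m,d)+(p^3+q^3)F_3(d,d,d)=O(|d|^4).$$
Set $d=a(e+te^\perp)$ and divide by $a$. By (6) and the implicit function theorem, there is a smooth solution $t(a,p)=O(a)$, $\lambda(a,p)=\lambda_-+O(a)$. Applying $\ell$ gives
$$\nu(\lambda-\lambda_-)=-(p-q)\beta a+O(a^2).$$
For $p=1/2$ the right side is $-\gamma a^2/4+O(a^3)$.

The last equation of (15) reads $|a|\sqrt{p^2+q^2}\,(1+O(a))=2\sqrt{A^*}$. For each sign of $a$, it determines $a$ smoothly in $(p,\sqrt{A^*})$. This yields (16), including the derivative in $p$. For $p=1/2$,
$$|\xi_+|^2-|\xi_-|^2=2m\cdot d=-\tfrac12\eta a^3+O(a^4),$$
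which is positive for our choice of sign.

At $a=0$ the Jacobian of (A1) is $\mathrm{diag}(J,J-\lambda_-D)$. Its simple zero eigenvalue continues to a real eigenvalue $\rho_a$. Following [15], differentiate the equilibrium equations in $a$ and pair them with the left eigenvector. This gives $\rho_a=-\nu a\,\partial_a\lambda\,(1+O(a))$. With our signs,
$$\rho_a=\begin{cases}-(p-q)|\beta a|+O(a^2),&p>1/2,\\ \tfrac12\gamma a^2+O(a^3),&p=1/2.\end{cases}\tag{A2}$$

## Appendix B: The spectrum of a block

Let $z_i=p$ on $U$ and $z_i=q$ on $V$, and let $Z=\mathrm{diag}(z)$. Then $Qz=\lambda z$. By Perron–Frobenius, $\lambda$ is the simple top eigenvalue of $Q$.

In the variables $Y_i=\chi_i\delta\xi_i$ and $\sigma=\delta s\in\chi^\perp$, the eigenvalue problem on the leaf is
$$\mu Y=\mathcal J_aY-\sigma\otimes Dd,\qquad\mu\sigma=-\tfrac12K\,\Xi Y,\tag{B1}$$
where
$$(\mathcal J_aY)_i=F'(\xi_i)Y_i-D(QY)_i,\qquad(\Xi Y)_i=\chi_i\xi_i\cdot Y_i,\qquad\chi_i\xi_i=az_ie+O(a^2).$$

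*Reduction.* The matrix $\mathcal J_0$ has a simple zero eigenvalue, with right eigenvector $z\otimes e$ and left eigenvector $z\otimes\ell/|z|^2$. Its other eigenvalues have negative real part. Two-valued perturbations are invariant under $\mathcal J_a$, so the zero eigenvalue continues to $\rho_a$.

Let $a\alpha$ be the coordinate of $Y$ along the continued eigenvector. For small $\mu$, the first equation of (B1) determines the complementary part of $Y$ from $\sigma$. The problem is then equivalent to
$$(\mu-\rho_a)\alpha=l_a\cdot\sigma,\qquad\mu\sigma=-\tfrac12a^2K\big(\alpha r_a+R_a(\mu)\sigma\big).\tag{B2}$$
The vectors $l_a,r_a$ are real, and $R_a$ is analytic in $\mu$. As $a,\mu\to0$ they tend to
$$l=\frac{\nu z}{|z|^2},\qquad r=Zz,\qquad R=Z\Big[(\lambda_--Q)^+-\zeta\frac{zz^\top}{|z|^2}\Big].$$
For the first term of $R$, use $(J-\lambda'D)^{-1}De=e/(\lambda_--\lambda')$ on the eigenvectors of $Q$ with eigenvalue $\lambda'<\lambda_-$. For the second, note that the noncritical part of $De$ is $De+\nu e$, on which $J-\lambda_-D$ acts as multiplication by $\tau$.

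Suppose that there are eigenvalues with $\mathrm{Re}\,\mu\ge0$ along a sequence $a\to0$. The matrix in (B1) tends to $\mathrm{diag}(\mathcal J_0,0)$, so $\mu\to0$. If $\sigma=0$, then $\alpha=0$ because $Kr\neq0$, and so $Y=0$. We may thus normalize $|\sigma|=1$ and distinguish two cases.

*First case: $\mu/a^2\to\hat\mu$ is finite.* By (B2), $\alpha$ is bounded, and in the limit $z\cdot\sigma=0$. Define $y$ by $Zy=\alpha z+(\lambda_--Q)^+\sigma$. Then
$$\sigma_i=\big((\lambda_--Q)Zy\big)_i=\sum_jw_{ij}z_j(y_i-y_j),\qquad\hat\mu\sigma=-\tfrac12KZ^2y.$$
On a link with $i\in U$ and $j\in V$, put $\varphi=y_i-y_j$ and $\psi=p^2y_i+q^2y_j$. Since $\sigma\neq0$, we have $\varphi\not\equiv0$. With $\tilde\mu=2pq\hat\mu$, the equations at $i\in U$ and at $j\in V$ are
$$\sum_j(\tilde\mu\,w\varphi+p\,k\psi)=0,\qquad\sum_i(-\tilde\mu\,w\varphi+q\,k\psi)=0.\tag{B3}$$

If $\tilde\mu=0$, then $KZ^2y=0$, so $Z^2y$ is a multiple of $\chi$ and $\varphi$ is constant. But $0=\chi\cdot\sigma=\sum w\varphi$, a contradiction.

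Otherwise write $\|\varphi\|_w^2=\sum w|\varphi|^2$, and similarly with weights $k$. Sum (B3) first with multipliers $\bar y_i,\bar y_j$, and then with multipliers $p\bar y_i,q\bar y_j$. Substituting $(p^2+q^2)y_i=\psi+q^2\varphi$ and $(p^2+q^2)y_j=\psi-p^2\varphi$, we get
$$\begin{aligned}\|\psi\|_k^2+\tilde\mu\,(p^2+q^2)\|\varphi\|_w^2&=pq(p-q)\textstyle\sum k\psi\bar\varphi,\\ pq\|\varphi\|_w^2+\tilde\mu^{-1}(p^2+q^2)\|\psi\|_k^2&=-(p-q)\textstyle\sum w\varphi\bar\psi.\end{aligned}$$
Taking real parts and using Cauchy–Schwarz gives
$$\|\psi\|_k\le pq(p-q)\|\varphi\|_k,\qquad0<pq\|\varphi\|_w\le(p-q)\|\psi\|_w.$$
Let $c_-$ and $c_+$ be the smallest and largest values of $k(w_{ij})/w_{ij}$ on the block. The two inequalities imply $c_-/c_+\le(p-q)^4$.

On the other hand $w_{ij}\le q\lambda_-<2qw^*$, so (4) gives $c_-/c_+>(1-2q)^4=(p-q)^4$. The first case is therefore impossible.

*Second case: $|\mu|/a^2\to\infty$.* The second equation of (B2) can be solved for $\sigma$ by a Neumann series, and in particular $\alpha\ne0$. The first equation becomes
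$$\mu-\rho_a+\frac{a^2\Omega_a^2}\mu=\frac{a^4}{4\mu^2}\big(l^\top KRKr+o(1)\big),\tag{B4}$$
where $\Omega_a^2=\frac12l_a^\top Kr_a$ is real and tends to $\Omega^2>0$. By (A2), $\mu/|a|$ approaches a root of
$$X^2+(p-q)|\beta|X+\Omega^2=0.$$
If $p>1/2$, both roots have negative real part, a contradiction.

If $p=1/2$, then $\mu/|a|\to\pm i\Omega$. Now $z=\mathbf 1/2$, $K\mathbf 1=2\kappa$ and $\lambda_--Q=L$, so
$$\Omega^2=\tfrac12\nu\bar\kappa,\qquad l^\top KRKr=\nu\Big(\frac{\kappa^\top L^+\kappa}{|H|}-\zeta\bar\kappa^2\Big).$$
The real part of (B4) gives
$$(2+o(1))\,\mathrm{Re}\,\mu=\tfrac12a^2\big(\Gamma_\pi+o(1)\big).\tag{B5}$$
This contradicts $\Gamma_\pi<0$ and proves the stability claim.

For $p=1/2$, Rouché's theorem applied to the analytic equation (B4) also shows that an eigenvalue with $\mu/|a|\to i\Omega$ exists. It satisfies (B5), so the block is unstable when $\Gamma_\pi>0$. This argument uses only the convergence of $K$ as $a\to0$.

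## Appendix C: Nonlinear stability of the whole network

Fix the leaf of each block. Let $\omega\ge0$ collect the marginal weights. Let $x$ collect the deviations of the densities, the deviations of the strengths within the blocks, and the slack weights. Then
$$\dot x=\mathcal Ax+\mathcal B\omega+O_2,\qquad\dot\omega_{ij}=-k'(0)\,\omega_{ij}\,\delta A_{ij}(x)+O_3.$$
Here $\delta A_{ij}$ is the linear part of $A_{ij}-A^*$, and $O_m$ means $O(|x|^m+|\omega|^m)$.

The matrix $\mathcal A$ is block triangular. Its diagonal blocks are those of Appendix B and the negative numbers $k'(0)(A^*-A_{ij})$ of the slack links. So $\mathcal A$ is stable.

Let $\omega(i)$ be the total marginal weight at node $i$, and put $\Phi_H=\sum_{i\in H}\chi_i\,\omega(i)$ for each block $H$. We first show that
$$\textstyle\sum_H\Phi_H^2\ge c|\omega|^2\quad\text{for all }\omega\ge0,\text{ with some }c>0.\tag{C1}$$
Otherwise, by compactness, some nonzero $\omega\ge0$ has $\Phi_H=0$ for all $H$. On a connected bipartite block, every vector orthogonal to $\chi$ is the strength vector of a signed weighting. Choose such weightings $\pi'$ with strengths $-\omega(i)$. For small $t>0$, $\pi+t(\omega+\pi')$ is then a multiplier with larger support, a contradiction.

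Next we compute $x_\omega=-\mathcal A^{-1}\mathcal B\omega$. A marginal link joins the $U$ side and the $V$ side of blocks with the same $p$. To first order it therefore acts on the densities exactly as a link inside a block does.

On each block, vary $p$ in the solution of (15) by $\delta p_H$, and vary the internal strengths by
$$\sigma_i=\partial_p(\lambda z_i)\,\delta p_H-\omega(i).$$
Differentiating (15) shows that this solves the linearized stationary equations. Since $p|U|=q|V|$, the constraint $\chi\cdot\sigma=0$ amounts to $\delta p_H=\Phi_H/(\lambda|H|)$. As $\mathcal A$ is invertible, we have found $x_\omega$.

On a marginal link from the $U$ side of $H$ to the $V$ side of $H'$,
$$\delta A_{ij}(x_\omega)=\tfrac14\,\partial_p|\xi_+|^2\,(\delta p_H-\delta p_{H'}).$$
By (16) and (C1),
$$\sum\omega_{ij}\,\delta A_{ij}(x_\omega)=\sum_H\frac{\partial_p|\xi_+|^2}{4\lambda|H|}\,\Phi_H^2\ge c'|\omega|^2 .$$

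Put $\tilde x=x-x_\omega$, so that $\dot{\tilde x}=\mathcal A\tilde x+O_2$. Let $P>0$ solve $\mathcal A^\top P+P\mathcal A=-\mathrm{Id}$, and define
$$\mathcal V=\textstyle\sum\omega_{ij}+B\,\tilde x^\top P\tilde x.$$
This function is positive definite on the invariant set $\omega\ge0$. For some $c_1,c_2>0$ independent of $B$,
$$\dot{\mathcal V}\le-c_1|\omega|^2+c_2|\omega||\tilde x|-B|\tilde x|^2+O_3.$$
Fixing $B$ large makes $\dot{\mathcal V}$ negative definite near the origin. The state is thus asymptotically stable for the given leaves.

Because strengths are local coordinates on a leaf, every nearby leaf contains exactly one nearby point with the same strengths. With the same densities, that point is again stationary. The estimates above hold uniformly for these leaves, by continuity. The state is therefore a stable pattern.

## Appendix D: Single links and cycles for $\Gamma>0$

We continue with the sequence of Section II C. Let $H$ be an active component containing a core node. By (11), $|\xi_i|$ takes a value $R_+$ on $U=H\cap C$ and a value $R_-<R_+$ on $V=H\cap I$. By (10), both are asymptotic to $\epsilon/\sqrt2$, so $H$ lies in the core. We show that the state on $H$ is exactly two-valued.

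By (12), there are signs $\varsigma_i=\pm1$ with
$$\xi_i=\varsigma_i\chi_i|\xi_i|\,e+O(\epsilon^2),\qquad e\cdot\xi_i=\varsigma_i\chi_i|\xi_i|+O(\epsilon^3).$$
Equality in (13) forces $\varsigma_i=\varsigma_j$ whenever $w^\infty_{ij}>0$.

Let $W$ be the set of nodes of $H$ with a given sign $\varsigma$, and suppose it is nonempty. No link of positive limit weight leaves $W$, and all limit strengths equal $\lambda_-/2$. Hence $|W\cap U|=|W\cap V|$. An active link leaving $W$ has weight $o(1)$, and across it $\xi_i-\xi_j=O(R_+-R_-+\epsilon^2)$.

Summing (1) over $W$ and applying $e^\top J^{-1}$ now gives
$$\varsigma\,(R_+-R_-)+\eta\,\epsilon^2=o(R_+-R_-+\epsilon^2).$$
Thus $\varsigma\eta<0$, so $W=H$ and $|U|=|V|$.

Let $\bar\xi_i=\xi_\pm$ be the solution of (15) with $p=1/2$ and $\eta a<0$. Both $\chi_i\xi_i$ and $\chi_i\bar\xi_i$ equal $ae/2+o(a)$. Put
$$Y_i=\chi_i(\xi_i-\bar\xi_i),\qquad\sigma_i=a(s_i-\lambda/2),\qquad\psi=(R_+^2-|\xi_+|^2)/a.$$
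Subtracting (15) from the stationary equations gives
$$(J+o(1))Y_i-D(QY)_i=\sigma_i\,(De+o(1)),\qquad(e+o(1))\cdot Y_i=\psi\chi_i,\qquad\chi\cdot\sigma=0.$$
We regard this as a homogeneous linear system in $(Y,\sigma,\psi)$.

In the limiting system, $Y_i=\psi\chi_ie+t_ie^\perp$. Applying (6) in an eigenbasis of $Q$ gives $t=0$ and $\sigma=\psi(\lambda_--Q)\chi=\psi\lambda_-\chi$. The constraint $\chi\cdot\sigma=0$ then gives $\psi=0$. The limiting system is thus injective, and so is the system for small $A^*$. Hence $\xi_i=\bar\xi_i$ and $s_i=\lambda/2$ exactly.

This holds for every active component in the core. By Birkhoff's theorem, each active link of the core lies in a perfect matching of the core. Every such $H$ is therefore contained in an elementary component.

Suppose that an elementary component is a single link or a cycle. An active component inside it has constant strength, so it is a single link or the whole cycle with alternating weights. In both cases $\kappa_i=\sum_jk(w_{ij})$ has the same value $\kappa$ at all its nodes, and $\kappa\ge k(\lambda/2)$ by (4).

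Perturbations with $Y$ constant on each side and $\sigma$ constant are then invariant under (B1). They obey the equations of a single link, with $k(\lambda/2)$ replaced by $\kappa$. By (B5) there is an eigenvalue with
$$\mathrm{Re}\,\mu=\tfrac14a^2\big(\gamma+\zeta\kappa+o(1)\big)\ge\tfrac14a^2\big(\Gamma+o(1)\big)>0.$$
This contradicts the choice of the sequence and completes the proof of the theorem. ∎
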